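\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}

\title{An Elementary Proof of the Gessel-Type Expansion for the Circular $\beta$-Ensemble and of the Central Limit Theorem for the Sine-$\beta$ Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
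For $\beta\le2$, Gorbunov expanded the expectations of multiplicative functionals of the circular $\beta$-ensemble in Jack polynomials and deduced limit theorems of Szeg\H{o} and Soshnikov type for all $H^{1/2}$ test functions. His proof rests on Macdonald's formula for the torus norms of Jack polynomials. We give a self-contained proof that needs only the definition of these polynomials. One integration by parts shows that the Gram operator of the ensemble is triangular and gives its diagonal. The expansion is then Parseval's identity. The limit theorems, with smaller constants, follow from a single inequality whose proof does not involve Jack polynomials.
\end{abstract}

\section{Introduction}

\subsection{The Gessel-type expansion}

Fix $\beta>0$ and put $\alpha=2/\beta$. In the circular $\beta$-ensemble, $n$ points $z_j=e^{i\theta_j}$ of the unit circle $\T$ have the joint law
\[
d\P_\beta^n=Z_{n,\beta}^{-1}\prod_{j<k}\abs{z_j-z_k}^\beta\,d\theta_1\cdots d\theta_n,\qquad \theta_j\in(-\pi,\pi).
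\]
For a complex-valued function $f(\theta)=\sum_k\hat f_ke^{ik\theta}$ we write
\[
\norm{f}_s^2=\sum_{k\in\Z}\abs{k}^{2s}\abs{\hat f_k}^2,\qquad
Q(f)=\sum_{k\ge1}k\hat f_k\hat f_{-k},\qquad
M_n(f)=\E_\beta^n\prod_{j=1}^ne^{f(\theta_j)-\hat f_0},
\]
and $f\in H^s(\T)$ means that $\norm f_s<\infty$.

When $\beta=2$, the expectation $M_n(f)$ is a Toeplitz determinant, and Gessel \cite{Ge} expanded it in Schur functions. Gorbunov extended the expansion to $\beta\le2$, with the Jack polynomials $J_\lambda$ of parameter $\alpha$ in place of the Schur functions. These polynomials and their scalar product are defined in Subsection~\ref{ss:sym}. For a partition $\lambda$ of length $l(\lambda)\le n$, let
\[
\A_\lambda(n)=\prod_{i=1}^{l(\lambda)}\prod_{j=1}^{\lambda_i}\left(1-\frac{\alpha-1}{n+j\alpha-i}\right),
\]
and let $\A_\lambda(n)=0$ if $l(\lambda)>n$.

\begin{theorem}[{Gorbunov \cite[Theorem 1.2]{Go}}]\label{th:gessel}
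Let $\beta\le2$ and $f\in H^{1/2}(\T)$. Let $\rho_\pm$ be the specializations of symmetric functions given on the power sums by $p_k(\rho_\pm)=\alpha k\hat f_{\pm k}$. Then
\[
M_n(f)=\sum_{l(\lambda)\le n}\frac{J_\lambda(\rho_+)J_\lambda(\rho_-)}{\ip{J_\lambda,J_\lambda}}\,\A_\lambda(n).
\]
Both the expectation and the series converge absolutely.
\end{theorem}

Theorem \ref{th:gessel} is proved in Subsection \ref{ss:gessel}.

The proof in \cite{Go} starts from Macdonald's formula \cite[VI, (10.35)--(10.37)]{M}
\begin{equation}\label{eq:macdonald}
\E_\beta^n\,J_\lambda\overline{J_\mu}=\delta_{\lambda\mu}\,\A_\lambda(n)\ip{J_\lambda,J_\lambda},
\end{equation}
which Jiang and Matsumoto \cite{JM} had already applied to linear statistics. Comparing coefficients in Theorem \ref{th:gessel} gives \eqref{eq:macdonald} back, so the difficulty of the theorem lies in this formula. Macdonald obtains it from his $(q,t)$-theory, by way of difference operators, the Pieri rule, and separate evaluations of the two norms. Baker and Forrester \cite{BF} reach the two norms through nonsymmetric Jack polynomials.

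We compute neither norm. Their ratio is a diagonal entry of a triangular matrix, and the following identity finds it one row of $\lambda$ at a time. Define symmetric polynomials $g_r$ by
\begin{equation}\label{eq:g}
\sum_{r\ge0}g_rt^r=\prod_j(1-tz_j)^{-1/\alpha}=\exp\sum_{k\ge1}\frac{p_kt^k}{\alpha k}.
\end{equation}

\begin{proposition}\label{pr:row}
Let $\beta>0$ and $n,r\ge1$. Let $\Psi$ be a symmetric Laurent polynomial in $z_1,\dots,z_n$, homogeneous of degree $r$, in which no exponent exceeds $r$. If $\Psi^\circ$ denotes the coefficient of $z_n^r$ in $\Psi$, then
\[
\E_\beta^n\,\Psi\overline{g_r}=\A_{(r)}(n)\,\E_\beta^{n-1}\,\Psi^\circ .
\]
Here $\E^0_\beta$ is the identity on constants.
\end{proposition}

Proposition \ref{pr:row} is proved in Subsection \ref{ss:row}.

Its closest predecessors are constant term identities for the $q$-Dyson product. These allow unequal exponents but require them to be integers, which here means that $\beta$ is even. Kadell \cite{Ka} conjectured the identity corresponding to polynomial $\Psi$, and K\'arolyi, Lascoux and Warnaar \cite{KLW} proved it. In the same setting, Cai \cite{C} proved the triangularity that appears in Lemma \ref{le:triangular} below, and Zhou \cite{Z1,Z2} found recursions that remove one variable. What we contribute is a short proof for all real $\beta>0$, and its use in place of the theory of Jack polynomials. The two tools of that proof are known: the Heckman--Polychronakos form of the Dunkl operators (see \cite{DG}), and the polynomials that generate Dunkl's $p$-basis~\cite{D}.

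\subsection{The Szeg\H{o}-type limit theorem}

The convergence of $M_n(f)$ and its rate are both contained in one estimate.

\begin{theorem}\label{th:circle}
Let $\beta\le2$, $n\ge1$ and $f\in H^{1/2}(\T)$. Then
\begin{equation}\label{eq:circle}
\abs*{M_n(f)-e^{\alpha Q(f)}}\le\frac1\beta\,e^{\norm f_{1/2}^2/\beta}\sum_{k\in\Z}\abs k\,\abs{\hat f_k}^2\min\Bigl(1,\frac{\alpha\abs k}{n}\Bigr).
\end{equation}
If $f$ is real-valued, then also
\begin{equation}\label{eq:subg}
M_n(f)\le e^{\alpha Q(f)}=e^{\norm f_{1/2}^2/\beta}.
\end{equation}
\end{theorem}

Theorem \ref{th:circle} is proved in Subsection \ref{ss:circle}.

By dominated convergence, $M_n(f)\to e^{\alpha Q(f)}$ for every $f\in H^{1/2}(\T)$. Together with \eqref{eq:subg}, this is \cite[Corollary 1.3]{Go}. For $f\in H^1(\T)$, the right-hand side of \eqref{eq:circle} is at most
\begin{equation}\label{eq:rate}
\frac{2}{\beta^2n}\,e^{\norm f_{1/2}^2/\beta}\norm f_1^2 .
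\end{equation}
This gives \cite[Theorem 1.4]{Go}, where the number of particles is even and the constant is four times larger.

For smoother $f$ and all $\beta>0$, the limit is due to Johansson \cite{J}. Lambert \cite{La} conjectured that $H^{1/2}$ regularity suffices when $\beta\le2$ and showed that it does not when $\beta=4$. Bufetov and Gorbunov \cite{BG} have recently used Theorem~\ref{th:gessel} to compute the corrections in powers of $1/n$. Their Theorem 1.5 shows that the factor $2$ in \eqref{eq:rate} cannot be lowered below $2-\beta$.

\subsection{The central limit theorem for the sine-$\beta$ process}

For a locally finite configuration $X\subset\R$ and $f\in C_c^\infty(\R)$, let $S_f=\sum_{x\in X}f(x)$. Killip and Stoiciu \cite[Definition 1.6, Theorem 1.7]{KS} constructed a point process $\P_\beta$ such that
\begin{equation}\label{eq:KS}
\lim_{n\to\infty}\E_\beta^n\,e^{-\sum_j\varphi(n\theta_j)}=\E_\beta\,e^{-S_\varphi}\qquad\text{for all nonnegative }\varphi\in C_c^\infty(\R).
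\end{equation}
This is the sine-$\beta$ process, and we use only its defining property \eqref{eq:KS}.

On the line we put $\hat f(\xi)=\frac1{2\pi}\int f(x)e^{-i\xi x}dx$ and
\[
\norm f_s^2=\int_\R\abs\xi^{2s}\abs{\hat f(\xi)}^2d\xi,\qquad Q(f)=\int_0^\infty\xi\hat f(\xi)\hat f(-\xi)\,d\xi .
\]
The space $H^s(\R)$ consists of the $f\in L^2(\R)$ with $\norm f_s<\infty$. We shall see that $\overline S_f=S_f-\E_\beta S_f$ satisfies $\E_\beta\abs{\overline S_f}^2\le\alpha\norm f_{1/2}^2$. As in \cite{Go}, this defines $\overline S_f\in L^2(\P_\beta)$ for all $f\in H^{1/2}(\R)$ by continuity.

\begin{theorem}\label{th:line}
Let $\beta\le2$, $R>0$ and $f\in H^{1/2}(\R)$. Then
\begin{equation}\label{eq:line}
\abs*{\E_\beta e^{\overline S_{f(\cdot/R)}}-e^{\alpha Q(f)}}\le\frac1\beta\,e^{\norm f_{1/2}^2/\beta}\int_\R\abs\xi\,\abs{\hat f(\xi)}^2\min\Bigl(1,\frac{\alpha\abs\xi}{R}\Bigr)d\xi .
\end{equation}
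In particular, the left-hand side tends to zero as $R\to\infty$, and for $f\in H^1(\R)$ it is bounded by \eqref{eq:rate} with $R$ in place of $n$. If $f$ is real-valued, then $\E_\beta e^{\overline S_f}\le e^{\alpha Q(f)}$.
\end{theorem}

Theorem \ref{th:line} is proved in Section \ref{s:line}.

\begin{corollary}\label{co:distance}
Let $\beta\le2$, let $f\in H^1(\R)$ be real-valued with $Q(f)=\beta/4$, and let $F_{\mathcal N}$ be the standard normal distribution function. There is a constant $C=C(f,\beta)$ such that
\[
\sup_x\abs*{\P_\beta\bigl(\overline S_{f(\cdot/R)}\le x\bigr)-F_{\mathcal N}(x)}\le\frac{C}{\sqrt{\ln R}}\qquad\text{for all }R>1.
\]
\end{corollary}

Corollary \ref{co:distance} is proved in Section \ref{s:distance}.

These two statements recover Theorems 1.6 and 1.8 and Corollary 1.7 of \cite{Go}, and we follow that paper in passing from the circle to the line. The central limit theorem goes back to Soshnikov \cite{S} for $\beta=2$. Lebl\'e \cite{Le} and Lambert \cite{La} proved it for all $\beta>0$ and sufficiently smooth compactly supported functions.

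\subsection{Structure of the paper}

Section \ref{s:circle} contains the whole argument on the circle. Sections \ref{s:line} and \ref{s:distance} treat the sine-$\beta$ process. Section \ref{s:remarks}, on which nothing else depends, gives a direct proof of \eqref{eq:subg} for readers who need only that inequality.

\section{Proof of Theorem \ref{th:gessel}, Proposition \ref{pr:row} and Theorem \ref{th:circle}}\label{s:circle}

From now on we write $\E_n=\E_\beta^n$ and $\kappa=1/\alpha=\beta/2$.

\subsection{Symmetric functions}\label{ss:sym}

The material of this subsection is standard \cite{M}. The algebra of symmetric functions $\Lambda=\C[p_1,p_2,\dots]$ has two bases indexed by partitions: the products $p_\lambda$ of power sums, and the monomial symmetric functions $m_\lambda$. Let $\Lambda^d$ be its component of degree $d$, and let $\nu_k=\nu_k(\lambda)$ be the number of parts of $\lambda$ equal to $k$. Define a Hermitian scalar product, linear in the first argument, by
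\[
\ip{p_\lambda,p_\mu}=\delta_{\lambda\mu}\prod_k(\alpha k)^{\nu_k}\nu_k!\,,
\]
and let $\mathcal H$ be the completion of $\Lambda$.

We order the partitions of each size lexicographically. The \emph{Jack polynomials} are the result of Gram--Schmidt orthogonalization of the $m_\lambda$. Thus they are pairwise orthogonal, and $J_\lambda-m_\lambda$ is a real combination of the $m_\mu$ with $\mu<\lambda$. Since the lexicographic order refines the dominance order, these are the polynomials of \cite{M,Go}.

For a sequence $a=(a_k)_{k\ge1}$ with $\sum k\abs{a_k}^2<\infty$, put
\begin{equation}\label{eq:V}
V_a=\exp\sum_ka_kp_k=\sum_\lambda p_\lambda\prod_k\frac{a_k^{\nu_k}}{\nu_k!}.
\end{equation}
The terms of the last series are orthogonal. Summing over each $\nu_k$ separately, we see that $V_a\in\mathcal H$ and obtain the first of the identities
\begin{equation}\label{eq:VV}
\ip{V_a,V_b}=\exp\Bigl(\alpha\sum_kka_k\overline{b_k}\Bigr),\qquad \ip{V_a,u}=u(\rho_a).
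\end{equation}
In the second, $u\in\Lambda$ has real coefficients and $\rho_a$ is the specialization $p_k\mapsto\alpha ka_k$. It is immediate for $u=p_\lambda$ and follows in general by linearity.

Regard the $g_r$ of \eqref{eq:g} as elements of $\Lambda$ and put $g_\mu=\prod_ig_{\mu_i}$. Take $x_1,\dots,x_N$ in the open unit disc and $a_k=p_k(x)/(\alpha k)$. Then $V_a=\sum_\mu m_\mu(x)g_\mu$, and $\rho_a$ is evaluation at $x$. So \eqref{eq:VV} gives $\sum_\mu m_\mu(x)\ip{g_\mu,m_\lambda}=m_\lambda(x)$ for all $N$ and $x$, that is,
\begin{equation}\label{eq:dual}
\ip{m_\lambda,g_\mu}=\delta_{\lambda\mu}.
\end{equation}

\subsection{Proof of Proposition \ref{pr:row}}\label{ss:row}

Let $s_{jk}$ exchange $z_j$ and $z_k$. The Heckman--Polychronakos operators act on Laurent polynomials by
\[
L_j=z_j\frac{\partial}{\partial z_j}+\kappa\sum_{k\ne j}\frac{z_j}{z_j-z_k}(1-s_{jk}).
\]
Their action on monomials is read off from
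\begin{equation}\label{eq:monomial}
\frac{x}{x-y}\,(x^ay^b-x^by^a)=\sum_{b<i\le a}x^iy^{a+b-i}-\sum_{a<i\le b}x^iy^{a+b-i}.
\end{equation}
All exponents on the right lie between $a$ and $b$, and the exponent of $y$ is strictly less than $\max(a,b)$. The next lemma is well known.

\begin{lemma}\label{le:parts}
For Laurent polynomials $\Phi,\Psi$ we have $\E_n\,(L_j\Phi)\overline\Psi=\E_n\,\Phi\,\overline{L_j\Psi}$.
\end{lemma}

\begin{proof}
Let $W$ be the density of $\P_\beta^n$, and put $q_k=z_j/(z_j-z_k)$ and $\partial=-i\,\partial/\partial\theta_j$. On the torus,
\[
s_{jk}q_k=\overline{q_k},\qquad \partial W=\kappa W\sum_{k\ne j}(q_k-\overline{q_k}).
\]
Since $\beta>0$, each $q_kW$ is integrable and $W$ is absolutely continuous in $\theta_j$. Write $L_j=D-\kappa\sum q_ks_{jk}$ with $D=\partial+\kappa\sum q_k$. Exchanging $\theta_j$ and $\theta_k$ in the integral shows that $q_ks_{jk}$ is symmetric. So is $D$, because
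\[
\bigl((D\Phi)\overline\Psi-\Phi\,\overline{D\Psi}\bigr)W=\partial\bigl(\Phi\overline\Psi W\bigr)
\]
has integral zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:row}]
Let $\mathcal X$ be the span of the monomials $z^\gamma$, $\gamma\in\Z^n$, with $\sum\gamma_i=r$ and all $\gamma_i\le r$. It is finite-dimensional, and by \eqref{eq:monomial} every $L_j$ preserves it. Put $h_r=\sum_{k=0}^rz_n^kg_{r-k}$ and consider the linear functionals
\[
\phi(\Psi)=\E_n\,\Psi\overline{h_r},\qquad\psi(\Psi)=\E_{n-1}\,\Psi^\circ,\qquad\Psi\in\mathcal X.
\]
We show that they are proportional by finding a common subspace of zeros of codimension one. This subspace is $\mathcal Y=L_1\mathcal X+\dots+L_{n-1}\mathcal X$.

\medskip
\textbf{Both functionals vanish on $\mathcal Y$}

Let $j<n$. The generating function of the $h_r$ is
\[
H=(1-tz_n)^{-1}\prod_{i=1}^n(1-tz_i)^{-\kappa}.
\]
It is symmetric in $z_1,\dots,z_{n-1}$, so, as Dunkl observed,
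\[
L_jH=\frac{\kappa tz_j}{1-tz_j}\,H+\frac{\kappa z_j}{z_j-z_n}\Bigl(1-\frac{1-tz_n}{1-tz_j}\Bigr)H=0.
\]
Thus $L_jh_r=0$, and Lemma \ref{le:parts} gives $\phi(L_j\Psi)=0$.

By \eqref{eq:monomial}, the term $k=n$ of $L_j\Psi$ has degree less than $r$ in $z_n$. Hence $(L_j\Psi)^\circ=L_j\Psi^\circ$, where the operator on the right is the one for $n-1$ variables. Since $L_j1=0$, Lemma \ref{le:parts} for $n-1$ particles gives $\psi(L_j\Psi)=0$.

\medskip
\textbf{The space $\mathcal X$ is spanned by $\mathcal Y$ and $z_n^r$}

Let $z^\gamma\in\mathcal X$ differ from $z_n^r$. The numbers $\gamma_1,\dots,\gamma_{n-1}$ are not all zero and have sum $r-\gamma_n\ge0$. So the largest of them, say $\gamma_j$, is positive. By \eqref{eq:monomial}, the coefficient of $z^\gamma$ in $L_jz^\gamma$ is at least $\gamma_j>0$, and every other monomial of $L_jz^\gamma$ arises in one of two ways.
\begin{itemize}
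\item The exponents $\gamma_j,\gamma_k$ are replaced by two exponents strictly between them with the same sum. This lowers $\sum\gamma_i^2$.
\item The exponent $\gamma_j$ is exchanged with a larger one, which must be $\gamma_n$. This preserves $\sum\gamma_i^2$ and lowers the exponent of $z_n$.
\end{itemize}
Induction on the pair $(\sum\gamma_i^2,\gamma_n)$, ordered lexicographically, gives $z^\gamma\in\mathcal Y+\C z_n^r$. As $\psi(z_n^r)=1$, we conclude that $\phi=\phi(z_n^r)\,\psi$.

\medskip
\textbf{The constant}

Put $c_0=1$ and $c_k=\E_n\,p_k\overline{g_k}$ for $k\ge1$. By symmetry of the ensemble,
\[
n\,\phi(z_n^r)=n\sum_{k=0}^r\E_n\,z_n^k\overline{g_k}=n+c_1+\dots+c_r.
\]
If $\Psi$ is symmetric, then in $\phi(\Psi)$ we may replace $h_r$ by its symmetrization
\[
g_r+\frac1n\sum_{k=1}^rp_kg_{r-k}=\frac{n+\alpha r}{n}\,g_r,
\]
where the equality comes from differentiating \eqref{eq:g} in $t$. Therefore
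\[
(n+\alpha r)\,\E_n\,\Psi\overline{g_r}=(n+c_1+\dots+c_r)\,\psi(\Psi).
\]
Taking $\Psi=p_r$, for which $\psi(\Psi)=1$, we get
\[
(n+\alpha r)\,c_r=n+c_1+\dots+c_r,
\]
so that $\E_n\Psi\overline{g_r}=c_r\psi(\Psi)$. The last display holds for every $r\ge0$. Subtracting consecutive cases gives $(n-1+\alpha r)c_r=(n+\alpha(r-1))c_{r-1}$, whence $c_r=\A_{(r)}(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gessel}}\label{ss:gessel}

Let $\pi:\Lambda\to L^2(\P_\beta^n)$ be evaluation at $(z_1,\dots,z_n,0,0,\dots)$. By rotation invariance, the images of different $\Lambda^d$ are orthogonal. Hence the formula
\[
\ip{Tu,v}=\E_n\,\pi u\;\overline{\pi v}
\]
defines an operator $T$, the \emph{Gram operator}, which acts on each $\Lambda^d$ and is self-adjoint there.

\begin{lemma}\label{le:triangular}
For every $\beta>0$, the difference $Tm_\lambda-\A_\lambda(n)m_\lambda$ lies in the span $U_\lambda$ of the $m_\mu$ with $\abs\mu=\abs\lambda$ and $\mu<\lambda$. In particular, the eigenvalues of $T$ on $\Lambda^d$ are the numbers $\A_\lambda(n)$ with $\abs\lambda=d$.
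\end{lemma}

\begin{proof}
By \eqref{eq:dual}, the coefficient of $m_\mu$ in $Tm_\lambda$ is $\ip{Tm_\lambda,g_\mu}$. So we must show that
\[
\E_n\,m_\lambda\overline{g_\mu}=\delta_{\lambda\mu}\A_\lambda(n)\qquad\text{if }\abs\mu=\abs\lambda\text{ and }\mu\ge\lambda.
\]
We use induction on $n$. The claim is trivial if $n=0$ or $\lambda$ is empty. Otherwise let $\lambda^-,\mu^-$ be obtained by deleting the first parts, and apply Proposition \ref{pr:row} with $r=\mu_1\ge\lambda_1$ and
\[
\Psi=m_\lambda(z_1,\dots,z_n)\,g_{\mu^-}(z_1^{-1},\dots,z_n^{-1}).
\]
If $\lambda_1<r$, then $\Psi^\circ=0$. If $\lambda_1=r$, then $\mu^-\ge\lambda^-$ and $\Psi^\circ=m_{\lambda^-}\overline{g_{\mu^-}}$ in $n-1$ variables. The claim follows because $\A_\lambda(n)=\A_{(r)}(n)\A_{\lambda^-}(n-1)$.
\end{proof}

Now let $\beta\le2$. Then $0\le\A_\lambda(n)\le1$, so $0\le T\le1$. Hence $\pi$ extends to a contraction $\mathcal H\to L^2(\P_\beta^n)$, and $T$ extends to $\pi^*\pi$. We claim that
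\[
\pi V_a=\prod_{j=1}^n\exp\sum_{k\ge1}a_kz_j^k\qquad\text{almost surely}.
\]
If $a$ has finite support, this is the Taylor expansion of an entire function, which converges uniformly on the torus. In general, truncate $a$ after $N$ terms and let $N\to\infty$. The left-hand sides converge in $L^2$, because the series \eqref{eq:V} is orthogonal. The right-hand sides converge in probability, because each $z_j$ is uniform on $\T$. This proves the claim.

Given $f\in H^{1/2}(\T)$, take $a_k=\hat f_k$ and $b_k=\overline{\hat f_{-k}}$. Then $\prod_je^{f(\theta_j)-\hat f_0}=\pi V_a\,\overline{\pi V_b}$ is a product of two square-integrable functions, and
\begin{equation}\label{eq:main}
M_n(f)=\ip{TV_a,V_b},\qquad e^{\alpha Q(f)}=\ip{V_a,V_b}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:gessel}]
By Lemma \ref{le:triangular}, the space $U_\lambda$ is invariant under $T$ and contains $TJ_\lambda-\A_\lambda(n)J_\lambda$. Since $J_\lambda\perp U_\lambda$ and $T$ is self-adjoint, this vector is also orthogonal to $U_\lambda$. Thus $TJ_\lambda=\A_\lambda(n)J_\lambda$. Parseval's identity in the orthogonal basis $\{J_\lambda\}$ turns \eqref{eq:main} into the absolutely convergent series
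\[
M_n(f)=\sum_\lambda\frac{\ip{V_a,J_\lambda}\ip{J_\lambda,V_b}}{\ip{J_\lambda,J_\lambda}}\,\A_\lambda(n).
\]
By \eqref{eq:VV}, the numerator equals $J_\lambda(\rho_+)J_\lambda(\rho_-)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:circle}}\label{ss:circle}

We use only Lemma \ref{le:triangular} and \eqref{eq:main}. If $f$ is real, then $a=b$, and \eqref{eq:subg} follows from $T\le1$.

Put $w(d)=\min(1,\alpha d/n)$. We first check, much as in \cite{JM}, that
\begin{equation}\label{eq:gap}
0\le1-T\le w(d)\qquad\text{on }\Lambda^d.
\end{equation}
Only the case $d<n/\alpha$ needs proof. If $\abs\lambda=d$, then $l(\lambda)<n$, and each denominator $n+j\alpha-i$ in $\A_\lambda(n)$ exceeds $n-d>n(\alpha-1)/\alpha$. So each of the $d$ factors is at least $1-\alpha/n$, and $\A_\lambda(n)\ge1-\alpha d/n$. This proves \eqref{eq:gap}.

The function $w$ is subadditive, so $w(\abs\lambda)\le\sum_k\nu_kw(k)$. With $t_k=\alpha k\abs{a_k}^2$, formulas \eqref{eq:V} and \eqref{eq:gap} give
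\[
\ip{(1-T)V_a,V_a}\le\sum_\lambda\Bigl(\sum_k\nu_kw(k)\Bigr)\prod_k\frac{t_k^{\nu_k}}{\nu_k!}=\norm{V_a}^2\sum_kt_kw(k),
\]
and likewise for $b$. The Cauchy--Schwarz inequality for the nonnegative operator $1-T$, followed by $\sqrt{xy}\le(x+y)/2$, yields
\[
\abs{\ip{(1-T)V_a,V_b}}\le\norm{V_a}\norm{V_b}\;\frac\alpha2\sum_{k\ge1}k\bigl(\abs{a_k}^2+\abs{b_k}^2\bigr)w(k).
\]
Since $\alpha/2=1/\beta$ and $\norm{V_a}\norm{V_b}=e^{\norm f_{1/2}^2/\beta}$, this is \eqref{eq:circle}. \qed

\section{Proof of Theorem \ref{th:line}}\label{s:line}

The Fourier transform of $f(\cdot/R)$ is $R\hat f(R\xi)$. By a change of variable, it is enough to prove the two inequalities of the theorem for $R=1$.

\medskip
\textbf{Smooth functions with compact support}

Let $f\in C_c^\infty(\R)$. For large $n$, the function $f(n\theta)$ is supported in $(-\pi,\pi)$ and has Fourier coefficients $n^{-1}\hat f(k/n)$. For this function, the sums in Theorem~\ref{th:circle} are Riemann sums, of mesh $1/n$, for the corresponding integrals in Theorem~\ref{th:line}. They converge to these integrals because $\hat f$ is a Schwartz function.

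Write $f$ as a linear combination of four nonnegative functions in $C_c^\infty(\R)$. By \eqref{eq:KS}, the joint Laplace transform of their four linear statistics converges. Hence the centered variables
\[
Y_n=\sum_{j=1}^nf(n\theta_j)-\hat f(0)
\]
converge in law to $S_f-\hat f(0)$. Inequality \eqref{eq:subg}, applied to $\pm2\Re f(n\,\cdot)$ and $\pm2\Im f(n\,\cdot)$, shows that $Y_n$ and $e^{Y_n}$ are bounded in $L^2$, so their expectations converge. Thus $\E_\beta S_f=\hat f(0)$ and $M_n(f(n\,\cdot))\to\E_\beta e^{\overline S_f}$. Both inequalities of Theorem \ref{th:circle} therefore pass to the limit.

\medskip
\textbf{General functions}

For real $f\in C_c^\infty(\R)$ and real $t$, we now know that
\[
1+\frac{t^2}2\,\E_\beta\overline S_f^{\,2}\le\E_\beta\cosh(t\overline S_f)\le e^{t^2\norm f_{1/2}^2/\beta}.
\]
Letting $t\to0$ gives $\E_\beta\abs{\overline S_f}^2\le\alpha\norm f_{1/2}^2$. Adding the bounds for the real and imaginary parts extends this to complex $f$. This justifies the definition of $\overline S_f$ on $H^{1/2}(\R)$.

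Let $f_m\in C_c^\infty(\R)$ tend to $f$ in $H^{1/2}(\R)$. The variables $e^{\overline S_{f_m}}$ converge to $e^{\overline S_f}$ in probability. They are bounded in $L^2$ by the subgaussian inequality for $2\Re f_m$, so their expectations converge. All other terms of the two inequalities are continuous in the seminorm $\norm\cdot_{1/2}$, so both inequalities hold for $f$. The limit as $R\to\infty$ follows from \eqref{eq:line} by dominated convergence. \qed

\begin{remark}
The $L^2$-norm of $f$ was not used. The theorem thus holds on the whole completion of $C_c^\infty(\R)$ with respect to $\norm\cdot_{1/2}$.
\end{remark}

\section{Proof of Corollary \ref{co:distance}}\label{s:distance}

Let $\chi_R$ be the characteristic function of $\overline S_{f(\cdot/R)}$. By the smoothing inequality \cite[Section XVI.3]{F}, for every $u>0$ the supremum in the corollary is at most
\[
\frac1\pi\int_{-u}^u\frac{\abs{\chi_R(t)-e^{-t^2/2}}}{\abs t}\,dt+\frac{24}{\pi\sqrt{2\pi}\,u}.
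\]
The normalization means that $\norm f_{1/2}^2=\beta/2$. Theorem \ref{th:line} for $itf$ gives
\[
\abs{\chi_R(t)-e^{-t^2/2}}\le\frac{2\norm f_1^2}{\beta^2R}\,t^2e^{t^2/2}.
\]
For $u=\sqrt{\ln R}$ the first term is at most $4\norm f_1^2/(\pi\beta^2\sqrt R)$, and the corollary follows. \qed

\section{Concluding remarks}\label{s:remarks}

As noted in \cite{Go}, the subgaussian inequality is what extends a central limit theorem from smooth functions to $H^{1/2}$. We show that \eqref{eq:subg} follows from Lemma \ref{le:parts} alone, without partitions. The condition $\beta\le2$ appears as the sign of one term in an identity.

Equip $\mathcal P=\C[z_1,\dots,z_n]$ with the scalar product $(\Phi,\Psi)=\E_n\Phi\overline\Psi$ and its norm. The homogeneous components are finite-dimensional and orthogonal. Hence multiplication by $z_n$ and by $p_k$ have adjoints on $\mathcal P$, which we denote by $B$ and $p_k^*$.

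\begin{proposition}\label{pr:energy}
Let $\beta>0$, and let $F\in\mathcal P$ be symmetric and homogeneous of degree $d$. Then
\[
d\norm F^2=\frac\beta2\sum_{k\ge1}\norm{p_k^*F}^2+\Bigl(1-\frac\beta2\Bigr)n\sum_{k\ge1}\norm{B^kF}^2.
\]
\end{proposition}

\begin{proof}
The operator $L=L_n$ maps $\mathcal P$ into $z_n\mathcal P$, and $z_nB$ is the orthogonal projection onto $z_n\mathcal P$. Since $L$ is symmetric, $L=Lz_nB$. The definition of $L$ gives
\[
Lz_n=z_n\Bigl(L+1+\kappa\sum_{k<n}s_{kn}\Bigr).
\]
On polynomials symmetric in $z_1,\dots,z_{n-1}$ we have $1+\sum_{k<n}s_{kn}=nP$, where $P$ is the orthogonal projection onto symmetric polynomials. If $\Psi$ is such a polynomial, then so is $B\Psi$, and hence
\[
(L\Psi,\Psi)=(LB\Psi,B\Psi)+\kappa n\norm{PB\Psi}^2+(1-\kappa)\norm{B\Psi}^2.
\]
Sum this over $\Psi=F,BF,\dots,B^dF$, and use $n(LF,F)=d\norm F^2$ and $nPB^kF=p_k^*F$.
\end{proof}

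Let $\beta\le2$ and let $f$ be a real trigonometric polynomial. Let $F_d$ be the homogeneous components of $F=\exp\sum_{k\ge1}\hat f_kp_k$, so that $M_n(f)=\norm F^2$. Euler's identity gives $dF_d=\sum_kk\hat f_kp_kF_{d-k}$, and Proposition \ref{pr:energy} gives $\sum_k\norm{p_k^*F_d}^2\le\alpha d\norm{F_d}^2$. So the finite quantity $K=\sum_dd\norm{F_d}^2$ satisfies
\[
K=\sum_{1\le k\le d}k\hat f_k\,(F_{d-k},p_k^*F_d)\le\norm F\Bigl(\sum_{k\ge1}k^2\abs{\hat f_k}^2\Bigr)^{1/2}(\alpha K)^{1/2}.
\]
Thus $K\le\alpha\norm F^2\sum_{k\ge1}k^2\abs{\hat f_k}^2$. With $t^{k/2}\hat f_k$ in place of $\hat f_k$, this reads
\[
\frac{d}{dt}\ln\sum_{m\ge0}t^m\norm{F_m}^2\le\alpha\sum_{k\ge1}k^2t^{k-1}\abs{\hat f_k}^2.
\]
Integration over $0<t<1$ gives \eqref{eq:subg}, and Fatou's lemma extends it to all real $f\in H^{1/2}(\T)$.

For $n=1$ and $\beta=2$, this is the classical proof of the Lebedev--Milin inequality. For $\beta=2$, Proposition \ref{pr:energy} is Kronig's identity from bosonization. The commutation of $L$ with the shift $z_n$ has a counterpart in infinitely many variables, for the Nazarov--Sklyanin Lax operator; see Mickler and Moll \cite{MM}.

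\end{document}
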